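# Global solutions beyond blowup for Keller-Segel-Navier-Stokes system in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smooth solutions of the 3D Keller-Segel-Navier-Stokes system with buoyancy can blow up in finite time. We show that every such solution continues for all time, with no restriction on the size or symmetry of the data. The continuation is a generalized solution, obtained as a vanishing damping limit, and it may lose mass. It is smooth in space and solves the system outside a closed set of parabolic codimension at least two. The proof rests on a local virial estimate whose convex test function is built from the solution, and on a weighted energy estimate for the fluid that holds for every mass. When the buoyancy is weak, we also prove that singularities stop after an explicit time.

## 1. Introduction

Many microorganisms emit a chemical signal and move up its gradient. The simplest description of this behavior is the Keller-Segel equation
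$$\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\nabla c),\qquad -\Delta c=\rho, \tag{KS}$$
for the cell density $\rho$ and the signal $c$. Cells suspended in a viscous fluid are carried by it, and their weight sets it in motion. This leads to the system
$$\begin{cases}\partial_t\rho+u\cdot\nabla\rho=\Delta\rho-\nabla\cdot(\rho\nabla c),\qquad c=\frac1{4\pi|x|}*\rho,\\ \partial_tu+u\cdot\nabla u=\Delta u-\nabla\pi-g\rho e_3,\qquad \nabla\cdot u=0,\end{cases}\tag{KS-NS}$$
on $\mathbb R^3$, where $g\ge0$ measures the buoyancy. Taking $g=0$ and $u=0$ recovers (KS).

### 1.1. Background

**1.1.1. Singularity formation.** In three dimensions, (KS) has singularities of very different shapes. They include a stable self-similar point singularity [12, 19], a spherical shell that collapses to a Dirac mass [6], and concentration along circles [3, 13].

An active flow may prevent blowup, as Hu, Kiselev and Yao [14] proved for Darcy's law in two dimensions. For (KS-NS) it does not: Li and Zhou [18] constructed smooth solutions of finite mass whose density and velocity both blow up. Their result raises the question of what happens after the first singularity, and of how large the set of singularities can be.

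**1.1.2. Continuation and partial regularity.** For the Navier-Stokes equations, the corresponding questions are answered by the global weak solutions of Leray [17] and the partial regularity theorem of Caffarelli, Kohn and Nirenberg [4].

For (KS) in two dimensions, mass is scale invariant. This leads to finiteness of the blowup set [21] and to global measure-valued solutions [7, 20]. In higher dimensions mass is supercritical and the free energy is not coercive. Continuation has been studied there under radial symmetry; see [9].

For 3D chemotaxis-fluid systems, the large-data theories known to us need an extra mechanism. Examples are superlinear death of cells [24] and consumption of the signal. In the consumption case there is a coercive entropy, and partial regularity was studied in [5, 10]. We are not aware of a large-data global existence or partial regularity theory for (KS-NS).

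### 1.2. Main result

We assume throughout that
$$0\le\rho_0\in H^\infty,\qquad (1+|x|)\rho_0\in L^1,\qquad u_0\in H^\infty,\qquad \nabla\cdot u_0=0, \tag{1.1}$$
and write $M=\int\rho_0>0$. By [18, Theorem A.1], whose proof applies to every $g\ge0$, there is a unique smooth solution on a maximal interval $[0,T_*)$. The following notion of solution is in the spirit of Winkler [23].

**Definition 1.1.** A pair $(\rho,u)$ is a *global generalized solution* of (KS-NS) if the following hold.

1. $\rho\ge0$ and $\int\rho(t)\le M$ for a.e. $t$. The functions $\rho\log(1+\rho)$, $|\nabla\log(1+\rho)|^2$, $|\nabla c|^2$, $|u|^3$ and $|\nabla u|^2$ are locally integrable on $\mathbb R^3\times[0,\infty)$.
2. The Navier-Stokes equations hold in distributions, with $\pi\in L^{3/2}_{\rm loc}$.
3. For every concave nondecreasing $\beta\in C^2([0,\infty))$ with $\beta'$ compactly supported, in distributions,
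$$\partial_t\beta(\rho)+\nabla\cdot\big(\beta(\rho)(u+\nabla c)\big)-\Delta\beta(\rho)\ \ge\ -\beta''(\rho)|\nabla\rho|^2+\rho^2\beta'(\rho)-\rho\beta(\rho). \tag{1.2}$$

**Theorem 1.2** (Global existence and partial regularity). *Let $g\ge0$ and let $(\rho_0,u_0)$ satisfy (1.1). There exist a global generalized solution $(\rho,u)$ and a closed set $\Sigma\subset\mathbb R^3\times[T_*,\infty)$ with the following properties.*

1. *$(\rho,u)$ coincides with the smooth solution on $[0,T_*)$.*
2. *With $w=(1+\max(-x_3,0))^{-2}$, for every $T<\infty$,*
$$\operatorname*{ess\,sup}_{t<T}\int w|u|^2+\int_0^T\!\!\int w\big(|\nabla u|^2+|\nabla c|^2\big)<\infty. \tag{1.3}$$
3. *Outside $\Sigma$, the functions $\rho$, $u$, $\nabla c$ and all their spatial derivatives are locally bounded, and (KS-NS) holds with equality.*
4. *For all $R,T<\infty$,*
$$\mathcal P^3\big(\Sigma\cap\{x_3>-R,\ t<T\}\big)<\infty,$$
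*where $\mathcal P^3$ is parabolic Hausdorff measure. In particular, for a.e. $t$ the slice $\{x:(x,t)\in\Sigma\}$ has locally finite length.*

Space-time has parabolic dimension five, so $\Sigma$ has codimension at least two.

**Theorem 1.3** (Eventual regularity). *There are universal constants $\delta_\sharp,C>0$ such that the following holds. If $g(M+\|u_0\|_2^2)\le\delta_\sharp$, then $\Sigma$ contains no point with*
$$t>C(M+\|u_0\|_2^2)^2,$$
*and $\|\rho(t)\|_\infty\le CMt^{-3/2}$ for these times.*

*Comments to the main result.*

*1. Construction of the solution.* We add a term $-\varepsilon\rho^3$ to the density equation and let $\varepsilon\to0$. The densities converge strongly in $L^1_{\rm loc}$, and the damping converges to zero outside $\Sigma$. Inequality (1.2) holds across $\Sigma$. It excludes artificial continuations, such as setting $\rho=0$ at time $T_*$.

*2. Loss of mass.* The mass inequality in Definition 1.1 can be strict. Let $g=0$ and $u_0=0$, and let $M_\varepsilon(t)$ and $I_\varepsilon(t)$ be the mass and second moment of the damped solution. The virial computation and Jensen's inequality give
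$$I_\varepsilon'\le6M_\varepsilon-\tfrac1{4\pi}M_\varepsilon^{5/2}(2I_\varepsilon)^{-1/2}.$$
If $I_\varepsilon(0)\ll M^3$, half of the mass is therefore gone by a time independent of $\varepsilon$. Our solution describes the cells that have not collapsed. Keeping the collapsed cells as a resting point mass is not compatible with (1.3), since a point force drives a flow of infinite Dirichlet energy.

*3. Control of the density.* Small mass does not prevent blowup in three dimensions. Nevertheless, where the mass is small, the *time integral* of the local interaction energy is of lower order (Proposition 3.4). The obstacle to proving this by a virial identity is that every cutoff may meet a dense cluster, and the clusters move. We let a sup-convolution [16] choose the test function at each time. Its time dependence then costs nothing, by the envelope theorem.

*4. Control of the fluid for large mass.* Concentrated cells fall arbitrarily fast and may release unbounded potential energy, so no global energy bound is available. We pair a kinetic energy weighted by $w(x_3)$ with the potential energy whose gradient is $we_3$. The work of buoyancy cancels, and chemotaxis has a favorable sign. Potential energy plays a central role in [14]. Weighted Navier-Stokes energies with a large scale parameter appear in [2, 8].

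*5. What is not proved.* We do not prove uniqueness, independence of the approximation, or a local energy inequality across $\Sigma$. We do not know whether the dimension three in Theorem 1.2 is optimal.

### 1.3. Structure of the paper

Section 2 introduces the damped system and proves the weighted energy estimate. Section 3 contains the local virial estimate, and Section 4 a regularity criterion that is uniform in the damping. Section 5 proves the main theorems. Appendix A constructs the damped solutions.

### 1.4. Notations

We write $G=1/(4\pi|x|)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\Gamma$ for the heat kernel. For $z=(x,t)$,
$$Q_r(z)=B_r(x)\times(t-r^2,t),\qquad Q_r^*(z)=B_r(x)\times(t-r^2,t+r^2).$$
The measure $\mathcal P^3$ is the three-dimensional Hausdorff measure for the metric whose balls are the $Q_r^*$. The notation $A\lesssim B$ means $A\le CB$ with $C$ universal. No constant depends on $\varepsilon$.

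## 2. The damped system

### 2.1. Solvability and scaling

For $\varepsilon>0$, let (KS-NS)$_\varepsilon$ be the system (KS-NS) with the first equation replaced by
$$\partial_t\rho=\nabla\cdot\big(\nabla\rho-\rho(u+\nabla c)\big)-\varepsilon\rho^3. \tag{2.1}$$
The pressure is $\pi=p+g\partial_3c$, where $p=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)$.

**Proposition 2.1.** *The system (KS-NS)$_\varepsilon$ has a global weak solution with the following properties on bounded time intervals. The density is nonnegative and bounded, with $\int\rho(t)\le M$, $\rho\in L^2H^1$ and $\partial_t\rho\in L^2H^{-1}$. The velocity is a Leray-Hopf solution. For $0\le\varphi\in C_c^\infty(\mathbb R^3\times[0,\infty))$,*
$$\int|u(t)|^2\varphi+2\iint|\nabla u|^2\varphi\le\int|u_0|^2\varphi+\iint\Big[|u|^2(\partial_t+\Delta)\varphi+(|u|^2+2\pi)u\cdot\nabla\varphi-2g\rho u_3\varphi\Big]. \tag{2.2}$$

In Sections 2–4, $(\rho,u)$ is such a solution. The scaling
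$$(\rho,c,u)\mapsto(r^2\rho,\,c,\,ru)(rx,r^2t)$$
preserves this class. It replaces $(g,\varepsilon,M,\|u_0\|_2^2)$ by $(gr,\varepsilon/r^2,M/r,\|u_0\|_2^2/r)$.

### 2.2. Weighted energy estimate

Fix a smooth nondecreasing function $h$ with $h(s)=s^{-2}$ for $s\le-2$ and $h(s)=1$ for $s\ge0$. Set $w_L(x)=h(x_3/L)$.

**Proposition 2.2.** *Let $K=1+gM$ and $L\ge\|u_0\|_2^2+g\int|x|\rho_0$. There is a universal $\tau>0$ such that, with $T_L=\tau L^2/K^2$,*
$$\sup_{t\le T_L}\int w_L|u|^2+\int_0^{T_L}\!\!\int w_L|\nabla u|^2\lesssim KL.$$

*Proof.* By scaling we may take $L=1$. Put
$$A=\int h|u|^2,\qquad B=\int h|\nabla u|^2,\qquad \Phi(x_3)=\int_{-\infty}^{x_3}h .$$
Then $0\le\Phi\lesssim1+|x|$, $0\le h'\lesssim h^{3/2}$ and $|h''|\lesssim h$. For fixed $\varepsilon$, a cutoff argument allows the test function $\Phi$ in (2.1) and $h$ in (2.2).

*Step 1. Cancellation of the buoyancy.* Since $h$ is nondecreasing,
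$$\int\rho h\,\partial_3c=-\frac1{8\pi}\iint\rho(x)\rho(y)\frac{(h(x_3)-h(y_3))(x_3-y_3)}{|x-y|^3}\le0.$$
Hence $\frac d{dt}\int\rho\Phi\le CM+\int\rho u_3h$. We add $2g$ times this inequality to (2.2) and obtain
$$A(t)+2\int_0^tB\le CK+C\int_0^t\Big[K+A+\int h'\big(|u|^3+|p||u|+g|\nabla c||u|\big)\Big]. \tag{2.3}$$

*Step 2. The flux terms.* Sobolev's inequality gives $\|h^{1/2}u\|_6^2\lesssim A+B$. Therefore
$$\int h'|u|^3\lesssim\|h^{1/2}u\|_3^3\lesssim A^{3/4}(A+B)^{3/4}.$$
Since $|x|^{-2}\in L^{6/5}+L^2$,
$$g\int h'|\nabla c||u|\lesssim gM\sup_y\int\frac{h'|u|}{|x-y|^2}\,dx\lesssim K(A+B)^{1/2}.$$

For the pressure, consider the slabs $S_j=\{j-1<x_3\le j\}$ with $j\le0$. They cover the set where $h'\ne0$, and $h'\lesssim\langle j\rangle^{-3}$ on $S_j$. Write $p=p_j+q_j$ on $S_j$, where $p_j$ is generated by the restriction of $u\otimes u$ to $S_j$ and its two neighbors.

By the Calderón-Zygmund inequality, the terms $p_j$ contribute at most $C\|h^{1/2}u\|_3^3$. The kernel defining $q_j$ is $O(|x-y|^{-3})$, and its $L^2$ norm on a horizontal plane at distance $a$ from $y$ is $O(a^{-2})$. Minkowski's inequality gives
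$$\|q_j\|_{L^2(S_j)}\lesssim\int\langle y_3-j\rangle^{-2}|u(y)|^2dy.$$
Also $\langle j\rangle^{-1}\|u\|_{L^2(S_j)}\lesssim A^{1/2}$. Thus the terms $q_j$ contribute at most
$$CA^{1/2}\int\sum_j\langle j\rangle^{-2}\langle y_3-j\rangle^{-2}|u(y)|^2dy\lesssim A^{3/2}.$$

*Step 3. Conclusion.* By Young's inequality, (2.3) becomes
$$A(t)+\int_0^tB\le CK+C\int_0^t(K^2+A^3).$$
For fixed $\varepsilon$ the function $A$ is locally bounded, so the claim follows by continuity of the right-hand side. ∎

Since $T_L\to\infty$ as $L\to\infty$, this controls the fluid on every bounded time interval, whatever the value of $gM$.

## 3. Local virial estimate

### 3.1. Local quantities

For $z=(x,t)$ and $r^2\le t$, define the scale invariant quantities
$$m(r)=\frac1r\sup_{t-r^2\le s\le t}\int_{B_r(x)}\rho(s),\qquad W(r)=\frac1{r^3}\iint_{Q_r(z)}|\nabla c|^2,$$
$$V(r)=\frac1{r^3}\iint_{Q_r(z)}\big(|u|^2+r^2|\nabla u|^2\big).$$
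In this section $r=1$, $x=0$ and $I=(t-1,t)$. We write $\mathcal E=m+W+V$.

The equation $-\Delta c=\rho$ has two simple consequences. First, testing it with a cutoff times $|\psi|$ gives
$$\int_{B_a}\rho|\psi|\le C_{a,a'}\|\nabla c\|_{L^2(B_{a'})}\|\psi\|_{H^1(B_{a'})},\qquad a<a'. \tag{3.1}$$
Second, $\rho\nabla c=-\nabla\cdot(\nabla c\otimes\nabla c-\frac12|\nabla c|^2\,\mathrm{Id})$. Together these show that, for $0\le\chi\in C_c^\infty(B_a)$ and $s_1<s_2$,
$$\int\chi\rho(s_2)+\varepsilon\int_{s_1}^{s_2}\!\!\int\chi\rho^3\le\int\chi\rho(s_1)+C_\chi\int_{s_1}^{s_2}\!\!\int_{B_a}\big(\rho+|\nabla c|^2+|u|^2+|\nabla u|^2\big). \tag{3.2}$$
In particular,
$$\varepsilon\int_I\int_{B_{7/8}}\rho^3\lesssim\mathcal E. \tag{3.3}$$
Averaging (3.2) in $s_1$ and using (3.1) with $\psi=1$ gives, at every scale,
$$m(r/2)\lesssim W(r)^{1/2}+W(r)+V(r). \tag{3.4}$$

The next estimate is of a familiar type; compare [1, 23].

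**Lemma 3.1** (Logarithmic estimate). *For every $\lambda>0$,*
$$\int_I\int_{B_{13/16}}\frac{|\nabla\rho|^2}{(\lambda+\rho)^2}\lesssim\Big(1+\frac1\lambda\Big)\mathcal E,\qquad\int_I\int_{B_{3/4}}\rho\log(1+\rho)\lesssim\mathcal E.$$

*Proof.* Put $\ell=\log(1+\rho/\lambda)$, $\vartheta=\rho/(\lambda+\rho)$ and $v=u+\nabla c$. Let $\chi$ be a cutoff supported in $B_{7/8}$ and equal to one on $B_{13/16}$. Testing (2.1) with $\chi^2/(\lambda+\rho)$ gives
$$\frac d{dt}\int\chi^2\ell=\int\chi^2|\nabla\ell|^2+\int\ell\,\Delta\chi^2+\int\vartheta v\cdot(\nabla\chi^2-\chi^2\nabla\ell)-\varepsilon\int\frac{\chi^2\rho^3}{\lambda+\rho}.$$
Both $\ell$ and $\vartheta^2$ are at most $\rho/\lambda$. Young's inequality and (3.3) give the first bound. The second follows from the first with $\lambda=1$, from (3.1) with $\psi=\log(1+\rho)$, and from $\log^2(1+\rho)\le\rho$. ∎

### 3.2. A convex test function adapted to the solution

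Assume $0<m\le1/4$ and set $\gamma=m^{1/2}$. Fix a cutoff $0\le\zeta\le1$ supported in $B_{5/8}$ and equal to one on $B_{1/2}$. Write $\sigma=\zeta\rho$.

At a given time, call a pair $(x,y)\in B_{1/2}\times B_{1/2}$ *heavy* if
$$\int_{B_{|x-y|}(x)}\sigma>8\gamma|x-y|,$$
and *light* otherwise.

**Lemma 3.2.** *There is an absolutely continuous function $\mathcal F$ on $I$, with $|\mathcal F|\le4\gamma m$, and for a.e. $s\in I$ there is $f_s\in C^{1,1}([-1,1])$, such that:*

1. *$|f_s|+|f_s'|\le5\gamma$ and $0\le f_s''\le1$;*
2. *$f_s'(x_1)-f_s'(y_1)=x_1-y_1$ for every heavy pair $(x,y)$ at time $s$;*
3. *$\mathcal F'(s)=\langle\partial_s\rho,\ \zeta f_s(x_1)\rangle$.*

*Proof.* The function
$$U(a,s)=\int(a-x_1)_+\,\sigma(x,s)\,dx$$
is convex and $C^1$ in $a$, with $0\le\partial_aU\le m$. For $\xi\in[-2,2]$ define
$$\Psi(\xi,s)=\max_{a\in\mathbb R}\Big[U(a,s)-\frac\gamma2(a-\xi)^2\Big],$$
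and let $a(\xi,s)$ be the largest maximizer. It is nondecreasing in $\xi$ and satisfies
$$a-\xi=\gamma^{-1}\partial_aU(a,s)\in[0,\gamma].$$
Hence $a(\xi,s)-\xi$ is also nondecreasing, and $0\le\Psi(\xi,s)-U(\xi,s)\le\gamma m$. Set
$$\mathcal F(s)=\int_{-2}^2(U-\Psi)(\xi,s)\,d\xi,\qquad f_s(x_1)=\int_{-2}^2\big[(\xi-x_1)_+-(a(\xi,s)-x_1)_+\big]d\xi .$$

*Proof of (3).* The map $s\mapsto\rho(s)\in H^{-1}$ is absolutely continuous. The functions $\zeta(a-x_1)_+$ with $|a|\le3$ are bounded in $H^1$. So $\Psi(\xi,\cdot)$ is absolutely continuous, uniformly in $\xi$.

The function $s'\mapsto\Psi(\xi,s')-U(a(\xi,s),s')$ has a minimum at $s'=s$. Therefore $\partial_s\Psi(\xi,s)=(\partial_sU)(a(\xi,s),s)$ for a.e. $(\xi,s)$. Integrating in $\xi$ gives (3).

*Proof of (1).* Clearly $|f_s|\le4\gamma$, and
$$f_s'(x_1)=\big|\{\xi:\xi\le x_1<a(\xi,s)\}\big|\in[0,\gamma].$$
For $-1\le x_1<y_1\le1$,
$$f_s'(y_1)-f_s'(x_1)=(y_1-x_1)-\big|\{\xi:x_1<a(\xi,s)\le y_1\}\big|. \tag{3.5}$$
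The last measure is at most $y_1-x_1$, because $a(\xi,s)-\xi$ is nondecreasing. This proves (1).

*Proof of (2).* At a maximizer $a$, for every $k>0$,
$$\int(k-|x_1'-a|)_+\,\sigma(x')\,dx'=U(a+k)+U(a-k)-2U(a)\le\gamma k^2.$$
Suppose that $a$ lies between $x_1$ and $y_1$, and put $\ell=|x-y|$. Then $B_\ell(x)\subset\{|x_1'-a|\le2\ell\}$. Taking $k=4\ell$ shows that $\int_{B_\ell(x)}\sigma\le8\gamma\ell$, so the pair is light. For a heavy pair, the last set in (3.5) is therefore empty. ∎

**Lemma 3.3** (Light pairs). *At each time in $I$,*
$$\iint_{\rm light}\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy\lesssim\gamma\Big(m+\int_{B_{3/4}}\rho\log(1+\rho)\Big).$$

*Proof.* Fix $x$. Let $\mathcal M=\mathcal M(x)$ be the maximal function of $\sigma$, and let $n(\ell)=\int_{B_\ell(x)}\sigma$. For a light pair at distance $\ell$,
$$\frac1\ell\lesssim\min\Big(\frac\gamma{n(\ell)},\ \Big(\frac{1+\mathcal M}{n(\ell)}\Big)^{1/3}\Big).$$
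We integrate with respect to $dn$ over $(0,m)$, splitting at $n=\gamma^{3/2}(1+\mathcal M)^{-1/2}$. Since $m\le\gamma^{3/2}$, this gives
$$\int_{\{y:\,(x,y)\ {\rm light}\}}\frac{\rho(y)}{|x-y|}\,dy\lesssim\gamma\big(1+\log(1+\mathcal M)\big).$$
By distinguishing whether or not $\sigma\ge\mathcal M^{1/4}$, we have
$$\sigma\log(1+\mathcal M)\lesssim\sigma+\sigma\log(1+\sigma)+\mathcal M^{1/2}\mathbf 1_{\mathcal M>1}.$$
The weak type $(1,1)$ inequality gives $\int_{\mathcal M>1}\mathcal M^{1/2}\lesssim m$, and the lemma follows. ∎

### 3.3. Smallness of the interaction energy

**Proposition 3.4.** *If $m\le1/4$, then $c_0=G*(\rho\mathbf 1_{B_{1/2}})$ satisfies*
$$\int_I\|\nabla c_0\|_{L^2(\mathbb R^3)}^2\,ds\lesssim\frac{\mathcal E}{|\log m|}.$$

*Proof.* We may assume $m>0$. Let $\varphi=\zeta f_s(x_1)$. By Lemma 3.2 and (2.1),
$$\mathcal F'=\int\rho\Delta\varphi+\int\rho\nabla c\cdot\nabla\varphi+\int\rho u\cdot\nabla\varphi-\varepsilon\int\rho^3\varphi.$$
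Put
$$e(s)=m+\|\nabla c\|_{L^2(B_1)}^2+\|u\|_{H^1(B_1)}^2+\varepsilon\int\zeta\rho^3 .$$
Then $\int_Ie\lesssim\mathcal E$ by (3.3). The last two terms in $\mathcal F'$ are $O(\gamma e)$ by (3.1).

*Step 1. Chemotaxis.* Let $c_1=G*(\rho\mathbf 1_{B_{3/4}})$. Applying (3.1) with $\psi=c_1$, and then Sobolev's inequality, gives
$$\|\nabla c_1\|_2^2=\int_{B_{3/4}}\rho c_1\lesssim\|\nabla c\|_{L^2(B_1)}\|\nabla c_1\|_2 .$$
Thus $\|\nabla c_1\|_2^2\lesssim e$. The function $c-c_1$ is harmonic in $B_{3/4}$, so its gradient is $O(e^{1/2})$ on $B_{5/8}$. It contributes $O(\gamma me^{1/2})=O(\gamma e)$.

For $c_1$ we symmetrize, as in [21]:
$$\int\rho\nabla c_1\cdot\nabla\varphi=-\frac1{8\pi}\iint_{B_{3/4}\times B_{3/4}}\rho(x)\rho(y)\frac{(\nabla\varphi(x)-\nabla\varphi(y))\cdot(x-y)}{|x-y|^3}.$$
By Lemma 3.2(1),
$$\nabla\varphi(x)-\nabla\varphi(y)=\zeta(x)\big(f_s'(x_1)-f_s'(y_1)\big)e_1+O(\gamma|x-y|).$$
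The error contributes $O(\gamma\|\nabla c_1\|_2^2)$. The main term has a sign by convexity, so we may keep only the heavy pairs:
$$\int\rho\nabla c\cdot\nabla\varphi\le-\frac1{8\pi}\iint_{\rm heavy}\rho(x)\rho(y)\frac{(x_1-y_1)^2}{|x-y|^3}+C\gamma e.$$

*Step 2. Diffusion.* We have $\int\rho\Delta\varphi=\int\zeta\rho f_s''+O(\gamma m)$. Let $\Lambda=1/\gamma\ge2$ and write $\rho=(\rho-\Lambda)_++\min(\rho,\Lambda)$. We use $f_s''\le1$ in the first part and integrate by parts in the second:
$$\int\rho\Delta\varphi\le\frac1{\log\Lambda}\int_{B_{3/4}}\rho\log(1+\rho)+C\gamma\int\zeta|\nabla\rho|\mathbf 1_{\rho<\Lambda}+C\gamma m.$$
For $\rho<\Lambda$,
$$\int_m^\Lambda\frac{d\lambda}{(\lambda+\rho)^2}\ge\frac1{4(m+\rho)}.$$
Integrating the first bound of Lemma 3.1 over $\lambda\in(m,\Lambda)$ therefore gives
$$\int_I\int\zeta\frac{|\nabla\rho|^2}{m+\rho}\mathbf 1_{\rho<\Lambda}\lesssim\Lambda\mathcal E .$$
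By Cauchy-Schwarz, $\int_I\int\zeta|\nabla\rho|\mathbf 1_{\rho<\Lambda}\lesssim(m\Lambda\mathcal E)^{1/2}\le\Lambda^{1/2}\mathcal E$. Hence
$$\int_I\int\rho\Delta\varphi\le C\Big(\frac1{\log\Lambda}+\gamma^{1/2}\Big)\mathcal E\le\frac{C\mathcal E}{|\log m|}.$$

*Step 3. Conclusion.* Integrate in time and use $|\mathcal F|\le4\gamma m$. Repeat the argument in the directions $x_2$ and $x_3$, for which the heavy pairs are the same, and add the three inequalities. We obtain
$$\int_I\iint_{\rm heavy}\frac{\rho(x)\rho(y)}{|x-y|}\lesssim\frac{\mathcal E}{|\log m|}.$$
By Lemmas 3.3 and 3.1, the light pairs contribute $O(\gamma\mathcal E)$. The two contributions add up to $4\pi\int_I\|\nabla c_0\|_2^2$. ∎

### 3.4. Uniform bounds

**Corollary 3.5.** *There is $M_0>0$ with the following property. Suppose $M\le M_0$, and let $\omega\equiv1$ or $\omega=w_L$ with $L\ge1$. Then on every unit time interval $I$,*
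$$\int_I\int\omega|\nabla c|^2\le M+\frac1{100}\int_I\int\omega\big(|u|^2+|\nabla u|^2\big).$$

*Proof.* The balls $B_{1/4}(x)$ with $x\in\frac14\mathbb Z^3$ cover $\mathbb R^3$, and $\omega$ is comparable to $\omega(x)$ on $B_2(x)$. Let $c_x=G*(\rho\mathbf 1_{B_{1/2}(x)})$. On $B_{1/4}(x)$,
$$|\nabla(c-c_x)|\lesssim\langle\cdot\rangle^{-2}*\rho,$$
and the right-hand side has $L^2(\mathbb R^3)$ norm $O(M)$.

Apply Proposition 3.4 at each $x$, and bound the corresponding $m$ by (3.2) on $B_2(x)$. Summing with the weights $\omega(x)$ gives
$$\int_I\int\omega|\nabla c|^2\lesssim M^2+\frac1{|\log M|}\Big(M+\int_I\int\omega\big(|\nabla c|^2+|u|^2+|\nabla u|^2\big)\Big).$$
For fixed $\varepsilon$ all the terms are finite. We conclude by absorption. ∎

Any mass can be reduced to $M_0$ by scaling. Combining Corollary 3.5 with Proposition 2.2 for large $L$, we obtain for every $T$, uniformly in $\varepsilon$,
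$$\sup_{t\le T}\int w|u|^2+\int_0^T\!\!\int w\big(|\nabla u|^2+|\nabla c|^2\big)\le C(T,g,\rho_0,u_0). \tag{3.6}$$
It follows that $u$ is bounded in $L^{10/3}_{\rm loc}$. The pressure $p$ is bounded in $L^{3/2}_{\rm loc}$: use the Calderón-Zygmund inequality for the near part and $\langle y\rangle^{-3}\lesssim w(y)$ for the far part.

## 4. A regularity criterion

We need the further scale invariant quantities
$$b(r)=\sup_{t-r^2\le s\le t}\int\frac{r\rho(y,s)}{(r+|y-x|)^2}\,dy,\qquad E(r)=\frac1r\iint_{Q_r}|\nabla u|^2,$$
$$Y(r)=E(r)+\frac1r\operatorname*{ess\,sup}_{t-r^2<s<t}\int_{B_r(x)}|u|^2,\qquad Z(r)=\Big(\frac1{r^2}\iint_{Q_r}|p|^{3/2}\Big)^{4/3}.$$
Note that $V\le Y$. Put $X=m+W+b^2$. In the next two proofs we scale and translate so that $Q_r(z)=B_1\times(-1,0)$.

### 4.1. Decay of the density

**Lemma 4.1.** *For every sufficiently small $\kappa>0$ there is $\delta_1>0$ such that $m(r)\le\delta_1$ implies*
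$$X(\kappa r)\le\kappa^{3/2}\big(X(r)+Y(r)\big).$$

*Proof.* Let $\eta=1/|\log\delta_1|$. By Proposition 3.4, $\int\|\nabla c_0\|_2^2\,ds\lesssim\eta(X+Y)$. On $B_{1/4}$ we have $|\nabla(c-c_0)|\lesssim b$. Therefore
$$W(\kappa)\lesssim\kappa^{-3}\eta(X+Y)+\kappa^2b^2.$$
Splitting the integral defining $b(\kappa)$ at $|y|=1$ gives
$$b(\kappa)\le\kappa^{-1}m+4\kappa b.$$

It remains to estimate $m(\kappa)$. Fix $s_2\in[-\kappa^2,0]$ and test (2.1) on $(-1,s_2)$ with
$$\varphi=\chi(y)\,\Gamma(y,s_2+\kappa^2-s),$$
where $\chi$ is a cutoff supported in $B_{1/4}$ and equal to one on $B_{1/8}$. Then $|(\partial_s+\Delta)\varphi|\lesssim1$ and $\varphi(\cdot,-1)\lesssim1$, while $\varphi(\cdot,s_2)\gtrsim\kappa^{-3}$ on $B_\kappa$. The damping has a favorable sign.

We bound the $\nabla c_0$ term by symmetrization, and the $u$ term by (3.1) with $c_0$ in place of $c$. This gives
$$\Big|\iint\rho(u+\nabla c)\cdot\nabla\varphi\Big|\le C_\kappa\big(\eta^{1/2}(X+Y)+mb\big).$$
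Hence $m(\kappa)\le C\kappa^2m+C_\kappa(\eta^{1/2}(X+Y)+mb)$.

Since $mb+m^2\lesssim m^{1/2}X\lesssim\eta^{1/2}X$, the three estimates yield
$$X(\kappa)\le C\kappa^2X+C_\kappa\eta^{1/2}(X+Y).$$
Choose $\kappa$ small, and then $\delta_1$ small. ∎

### 4.2. Decay of the flow

This step follows the method of [4, 15].

**Lemma 4.2.** *For every sufficiently small $\kappa>0$ there are $K_\kappa,\delta_2>0$ such that $H=Y+K_\kappa Z$ satisfies*
$$H(\kappa r)\le\tfrac12\kappa^{5/4}H(r)+C_\kappa g^2r^2W(r)\qquad\text{whenever }E(r)\le\delta_2.$$

*Proof.* Use $\varphi=\kappa^2\chi(y,s)\Gamma(y,\kappa^2-s)$ in (2.2), where $\chi$ is a cutoff for $Q_1$ equal to one on $Q_{1/2}$. Then $\varphi\gtrsim\kappa^{-1}$ on $Q_\kappa$ and $|(\partial_s+\Delta)\varphi|\lesssim\kappa^2$.

In the cubic term we subtract from $|u|^2$ its mean over $B_1$. The Sobolev-Poincaré inequality bounds this term by
$$C_\kappa\int\|u\|_{L^2(B_1)}\|\nabla u\|_{L^2(B_1)}\|u\|_{L^3(B_1)}\,ds\le C_\kappa YE^{1/2}.$$
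The term containing $p$ is at most $C_\kappa Z^{1/2}Y^{1/2}$. Since $\int\rho u_3\varphi=\int\nabla c\cdot\nabla(u_3\varphi)$, the two terms containing $g$ are at most $C_\kappa gW^{1/2}Y^{1/2}$. Thus
$$Y(\kappa)\le C\kappa^2Y+C_\kappa\big(YE^{1/2}+Z+g^2W\big). \tag{4.1}$$

Let $\bar u$ be the mean of $u$ over $B_1$. On $B_1$, the pressure $p$ is the sum of a harmonic function and the pressure generated by $(u-\bar u)\otimes(u-\bar u)\mathbf 1_{B_1}$. Since $\iint_{Q_1}|u-\bar u|^3\lesssim(YE)^{3/4}$, the Calderón-Zygmund and mean value inequalities give
$$Z(\kappa)\le C\kappa^{4/3}Z+C_\kappa YE. \tag{4.2}$$
Multiply (4.2) by $K_\kappa=C_\kappa\kappa^{-4/3}$, with $C_\kappa$ from (4.1), and add the two inequalities. Then choose $\kappa$ small, and finally $\delta_2$ small. ∎

### 4.3. Local boundedness

Fix $\kappa\le1/16$ admissible in both lemmas, and put $N=X+H$. From now on $\kappa$ is a universal constant.

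**Proposition 4.3.** *There is $\delta_*>0$ such that the following holds. If $z=(x,t)$, $r^2\le t$ and $N(r)+gr\le\delta_*$, then on $Q_{r/4}(z)$*
$$r|\nabla c|\lesssim1,\qquad r|u|\lesssim\mathcal B,\qquad r^2\rho\le C(\mathcal B)\,m(r),$$
*where*
$$\mathcal B=1+\frac{\|u_0\|_2}{r^{1/2}}+\frac{gMt}{r^2}+r\int_0^t\!\!\int\frac{|u|^2}{(r+|y-x|)^4}\,dy\,ds.$$

*Proof.* Take $r=1$. Let $z'\in Q_{1/2}(z)$, and center all quantities at $z'$. Then $N(1/2)\lesssim\delta_*$. For $\delta_*$ small, Lemmas 4.1 and 4.2 give by induction
$$N(r_j)\lesssim\delta_*r_j^{5/4},\qquad r_j=\kappa^j/2.$$
Consequently
$$|\nabla c(z')|\lesssim b(1/2)+\sum_jm(r_j)/r_j\lesssim1.$$

For the velocity we use Duhamel's formula, which holds for Leray-Hopf solutions. The kernel of $e^{s\Delta}\mathbb P$, with $\mathbb P$ the Leray projection, is $O((|y|+\sqrt s)^{-3})$. Its gradient is $O((|y|+\sqrt s)^{-4})$. The initial datum and the region outside $Q_{1/2}(z')$ contribute $O(\mathcal B)$. The cylinder $Q_{1/2}(z')$ contributes at most
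$$C\sum_j\big(Y(r_j)/r_j+g\,m(r_j)\big)\lesssim1.$$

Thus, in $Q_{1/2}(z)$, the density is a nonnegative subsolution of a drift-diffusion equation in divergence form whose drift is $O(\mathcal B)$. Moser's local estimate gives $\sup_{Q_{1/4}}\rho\le C(\mathcal B)\iint_{Q_{1/2}}\rho$. ∎

## 5. Passage to the limit

Let $(\rho_n,u_n)$ be damped solutions with $\varepsilon_n\to0$. By (3.6), along a subsequence,
$$\big(|\nabla c_n|^2+|\nabla u_n|^2\big)\,dx\,dt\rightharpoonup\nu$$
as Radon measures. The measure $\nu$ is finite on each set $\{x_3>-R,\ t<T\}$.

Let $\Sigma$ be the set of points of $\mathbb R^3\times(0,\infty)$ that have no neighborhood on which $\rho_n$, $u_n$ and $\nabla c_n$ are bounded uniformly for large $n$. This set is relatively closed.

### 5.1. Size of the singular set

**Lemma 5.1.** *There is a universal $\delta_0>0$ such that every $z\in\Sigma$ satisfies*
$$\limsup_{r\to0}r^{-3}\nu(Q_r^*(z))\ge\delta_0.$$

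*Proof.* Suppose that the inequality fails at $z=(x,t)$. Choose $r_0\le1$ with $2r_0^2<t$ and $gr_0\le\delta_0$, such that $\nu(Q_r^*(z))\le\delta_0r^3$ for all $r\le2r_0$.

Put $r_j=\kappa^jr_0$ and fix a large integer $J$. We center all quantities at $z'=(x,\,t+r_J^2/64)$. For $j\le J$ we have $Q_{r_j}(z')\subset Q^*_{r_j}(z)$, so
$$\limsup_{n}\big(W_n(r_j)+E_n(r_j)\big)\le\delta_0.$$
By (3.6) and the pressure bound, $H_n(r_0)\le K$ with $K\ge1$ independent of $n$ and $J$. If $\delta_0<\delta_2$, Lemma 4.2 and (3.4) give, for $1\le j\le J$,
$$\limsup_nH_n(r_j)\lesssim2^{-j}K+\delta_0,\qquad\limsup_nm_n(r_j)\lesssim2^{-j}K+\delta_0^{1/2}.$$
A decomposition into annuli gives
$$b_n(r_J)\lesssim\sum_{j=1}^J\kappa^{J-j}m_n(r_j)+Mr_J/r_0^2.$$
Hence $\limsup_nN_n(r_J)\lesssim\delta_0^{1/2}+o(1)$ as $J\to\infty$.

Choose $\delta_0$ small and then $J$ large. Proposition 4.3 applies at $z'$ for all large $n$, and its constant $\mathcal B$ is bounded in $n$ by (3.6). Since $Q_{r_J/4}(z')$ is a neighborhood of $z$, we conclude that $z\notin\Sigma$. ∎

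### 5.2. Proof of Theorem 1.2

*Step 1. Measure of $\Sigma$.* By Lemma 5.1 and Vitali's covering lemma,
$$\mathcal P^3(\Sigma\cap O)\lesssim\nu(O)$$
for every open $O\subset\mathbb R^3\times(0,\infty)$. This gives the bound in (4).

For a covering by cylinders $Q^*_{r_i}$, the sum of the radii of those that meet a given time slice has time integral at most $2\sum r_i^3$. Fatou's lemma gives the statement about slices. In particular, $\Sigma$ has Lebesgue measure zero.

*Step 2. Compactness.* Outside $\Sigma$, equation (2.1) has locally bounded drift and source, uniformly in $n$. So the $\rho_n$ are locally equi-Hölder there. Along a subsequence, they converge a.e. to a function $\rho$.

By (3.6) and Lemma 3.1, both $\rho_n\log(1+\rho_n)$ and $|\nabla\log(1+\rho_n)|^2$ are bounded in $L^1_{\rm loc}$. Therefore $\rho_n\to\rho$ in $L^1_{\rm loc}$.

The mass outside $B_R$ contributes $O(M/R^2)$ to $\nabla c_n$ on $B_{R/2}$. Hence $\nabla c_n\to\nabla G*\rho$ in $L^1_{\rm loc}$. By the Aubin-Lions lemma, after a further extraction, $u_n\to u$ in $L^3_{\rm loc}$ and $\pi_n\rightharpoonup\pi$ in $L^{3/2}_{\rm loc}$. This proves (1.3) and the first two conditions of Definition 1.1.

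*Step 3. The density equation.* The pair $(\rho_n,u_n)$ satisfies (1.2) with equality, after adding $-\varepsilon_n\rho_n^3\beta'(\rho_n)$ to the right-hand side. This extra term tends to zero uniformly. The nonnegative term $-\beta''(\rho_n)|\nabla\rho_n|^2$ is weakly lower semicontinuous. All the other terms converge in distributions by Step 2. Hence (1.2) holds.

Outside $\Sigma$, we have $\varepsilon_n\rho_n^3\to0$ locally uniformly. So $(\rho,u)$ is there a locally bounded weak solution of (KS-NS), with $\nabla c$ locally bounded. Spatial smoothness follows by Serrin's bootstrap [22] on the vorticity equation, alternated with interior estimates for the equations of $\rho$ and $c$. This proves (3).

*Step 4. Consistency.* Let $(\bar\rho,\bar u)$ be the smooth solution and let $T<T_*$. Write $\phi=\rho_n-\bar\rho$, $\psi=G*\phi$ and $v=u_n-\bar u$. Then
$$\frac12\frac d{dt}\|\phi\|_2^2+\|\nabla\phi\|_2^2=\int\big(\bar\rho v+\phi\nabla\bar c+\bar\rho\nabla\psi\big)\cdot\nabla\phi+\frac12\int\phi^3-\varepsilon_n\int\rho_n^3\phi .$$
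We use the three bounds
$$\|\nabla\psi\|_6\lesssim\|\phi\|_2,\qquad\|\phi\|_3^3\lesssim\|\phi\|_2^{3/2}\|\nabla\phi\|_2^{3/2},\qquad-\rho_n^3\phi\le-\bar\rho^3\phi.$$
The usual weak-strong inequality for the Navier-Stokes equations gives
$$\tfrac12\|v(t)\|_2^2+\int_0^t\|\nabla v\|_2^2\le\int_0^t\big(\|\nabla\bar u\|_\infty\|v\|_2^2+g\|\phi\|_2\|v\|_2\big).$$
So $y=\|\phi\|_2^2+\|v\|_2^2$ satisfies
$$y(t)+\int_0^t\|\nabla v\|_2^2\le C_T\int_0^t(\varepsilon_n^2+y+y^3).$$
The left-hand side therefore tends to zero uniformly on $[0,T]$, which proves (1).

It follows also that $\nu$ has the locally bounded density $|\nabla\bar c|^2+|\nabla\bar u|^2$ on $\{0<t<T_*\}$. By Lemma 5.1, $\Sigma\subset\{t\ge T_*\}$. In particular $\Sigma$ is closed. ∎

### 5.3. Proof of Theorem 1.3

Let $\theta>0$ be a small universal constant and put $\delta_\sharp=\theta^2$. After scaling, $M+\|u_0\|_2^2=\theta$ and $g\le\theta$. We work with a damped solution.

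The energy inequality gives
$$\sup_{t\le1}\|u\|_2^2+\int_0^1\|\nabla u\|_2^2\le2\theta+2g^2\int_0^1\|\nabla c\|_2^2.$$
Together with Corollary 3.5 for $\omega\equiv1$, this shows that the left-hand side and $\int_0^1\|\nabla c\|_2^2$ are $O(\theta)$. Hence $N(1)\lesssim\theta$ and $\mathcal B\lesssim1$ at every point $(x,1)$. By Proposition 4.3, $|u|\lesssim1$ and $\rho\lesssim M$ on $\mathbb R^3\times(15/16,1)$.

Move the time origin to a time in this interval from which the energy inequality holds. The new data satisfy $\|u\|_3\lesssim\theta^{1/3}$ and $\|\rho\|_\infty\lesssim M$. For fixed $\varepsilon$ the force is bounded in $L^1\cap L^\infty$. Thus $u$ is the strong solution for as long as its $L^6$ norm stays finite. Put
$$\alpha(t)=\sup_{s\le t}s^{1/4}\|u(s)\|_6,\qquad n(t)=\sup_{s\le t}(1+s)^{3/2}\|\rho(s)\|_\infty.$$
Then
$$\|\nabla c(s)\|_6\lesssim\|\rho(s)\|_2\le(Mn)^{1/2}(1+s)^{-3/4}.$$

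We apply Duhamel's formula for $u$ from time zero. For $\rho$ we discard the damping, and start from time zero if $s\le1$ and from time $s/2$ otherwise. The standard heat kernel bounds give
$$\alpha\lesssim\theta^{1/3}+\alpha^2+(Mn)^{1/2},\qquad n\lesssim M+n\big(\alpha+(Mn)^{1/2}\big).$$
By continuity, $\alpha\lesssim\theta^{1/3}$ and $n\lesssim M$ for all time.

For $s\ge1$, the velocity is then bounded in $L^\infty_tL^6_x$ and the force in $L^\infty_t(L^1\cap L^\infty)$. This bounds $u$ and $\nabla c$ in $L^\infty$, uniformly in $\varepsilon$. In the original time variable, $\Sigma\subset\{t\le2\}$. Letting $\varepsilon_n\to0$ and scaling back proves the theorem. ∎

## Appendix A. Solvability of the damped system

*Proof of Proposition 2.1.* Following Leray [17], replace $u\cdot\nabla$ in both equations by $(\eta_\delta*u)\cdot\nabla$, where $\eta_\delta$ is a mollifier. A contraction argument gives a local smooth solution with $\rho\in L^1$. The density satisfies
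$$\partial_t\rho+(\eta_\delta*u+\nabla c)\cdot\nabla\rho=\Delta\rho+\rho^2-\varepsilon\rho^3.$$
The maximum principle gives $0\le\rho\le\max(\|\rho_0\|_\infty,1/\varepsilon)$, and the mass does not increase. So $\rho$ is bounded in $L^1\cap L^\infty$, and $\nabla c$ is bounded in $L^2\cap L^\infty$.

The $L^2$ energy identities bound $\rho$ and $u$ in $L^\infty L^2\cap L^2H^1$ on bounded time intervals, independently of $\delta$. They also bound $\partial_t\rho$ in $L^2H^{-1}$. For fixed $\delta$ all drifts are bounded, so the smooth solution is global.

As $\delta\to0$, along a subsequence, $\rho$ and $u$ converge in $L^3_{\rm loc}$ by the Aubin-Lions lemma. The field $\nabla c$ converges in $L^2_{\rm loc}$, and $p$ converges weakly in $L^{5/3}$. These convergences allow passage to the limit in the equations and in the global and local energy identities, as in [17] and [4, Appendix]. The identities become inequalities, and the local one is (2.2). ∎
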